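# Covering and Quantization Bounds on Grassmann Manifolds beyond the Sphere Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniformly distributed $q$-plane in $\mathbb R^n$ or $\mathbb C^n$ is to be represented by one of $K$ planes of dimension $p\le q$. Dai, Liu and Rider computed the volume of a small metric ball and deduced two bounds on the least distortion. Their lower bound treats the $K$ balls as disjoint. The main result here is an explicit bound on the volume of a union of $K$ balls that accounts for their overlap. It holds for every $K$ and in every dimension with $q\ge2p$, over both fields, provided the source is not a real hyperplane. That exclusion cannot be dropped. The bound strictly raises the constant in the distortion lower bound, and closes the gap to random coding as $p^2/q\to0$, uniformly in $n$. For $p=1$, no code saves more than $\log_2(1+1/q)$ bits over a random code at high rate. A construction nearly attains this saving for complex hyperplanes.

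## I. Introduction

Let $\mathbb L$ be $\mathbb R$ or $\mathbb C$, and put $\beta=1$ or $2$ respectively. The *Grassmann manifold* $\mathcal G_{n,p}(\mathbb L)$ consists of the $p$-dimensional subspaces, or $p$-planes, of $\mathbb L^n$. In multi-antenna (MIMO) systems with finite-rate feedback, a receiver describes a random $q$-plane by the index of the nearest of $K$ fixed $p$-planes. Let $D^*(K)$ be the least mean squared chordal distance attainable in this way. Throughout,
$$1\le p\le q<n,\qquad t=\beta p(n-q),\qquad s=2/t .$$

The basic results are due to Dai, Liu and Rider [1], following asymptotic work of Barg and Nogin [2]. A chordal ball of small radius $\delta$ has volume
$$\mu(B(\delta))=c\,\delta^t\big(1+O(\delta^2)\big),\qquad 
c=\frac1{\Gamma(\frac t2+1)}\prod_{i=1}^p\frac{\Gamma(\frac\beta2(n-i+1))}{\Gamma(\frac\beta2(q-i+1))}.\tag{1}$$
From this they obtain
$$\frac1{1+s}\le\liminf_{K\to\infty}(cK)^sD^*(K)\le\limsup_{K\to\infty}(cK)^sD^*(K)\le\Gamma(1+s).\tag{2}$$
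The left side is the *sphere bound*, and the right side is attained by random codes. For $t\ge2$, the code sizes that the two sides assign to a given distortion differ by a factor between $1.52$ and $2$, however large the dimensions are.

Later work evaluates a single ball of larger radius [3], [4], but does not address the overlap of balls. For $p=q$, the limit in (2) exists and is given by Zador's Euclidean constant [5], [6]. Partial coverings by Euclidean balls and by caps are studied in [7], [8]. For $p<q$, we know of no published improvement of the sphere bound in (2).

This paper replaces the volume of one ball by a bound on the volume of a union. Assume $q\ge2p$ and $\beta(n-q)\ge2$. The contributions are as follows.

1. Theorem 1 bounds the volume of any union of $K$ balls. It is nonasymptotic and holds over both fields.
2. Theorem 2 replaces $1/(1+s)$ in (2) by a strictly larger closed-form constant.
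3. The optimal code size at high rate is at least $\kappa$ times that of a random code. Here $\kappa$ depends only on $p$ and $q$, equals $q/(q+1)$ for $p=1$, and tends to $1$ as $p^2/q\to0$.
4. For complex hyperplanes matched by lines, Theorem 3 improves the upper bound in (2) and comes within $0.77\%$ of the new lower bound, for every $n$.

The method gives no gain when $q<2p$, and in particular when $p=q$.

The proof counts polynomials that vanish to high order along the codewords. That such polynomials are exponentially small on a "forbidden region" is an idea from the theory of partial Bergman kernels [9]–[11]. Polynomials also underlie proofs of Ball's complex plank theorem [12], [13]. Counting vanishing conditions by semicontinuity and restriction is classical in algebraic geometry; see [14] for linear subspaces. Here we bound the restricted count by a random coding argument, treat real spaces through a complex quadric, and remove the dependence on $n$ by conditioning.

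Section II fixes notation. Section III states the volume bound, and Section IV derives the quantization bounds. Section V gives an application, and Section VI concludes. The main proofs are in the Appendix.

## II. Preliminaries

### A. Metric and Measure

Let $\theta_1,\dots,\theta_p$ be the principal angles between $P\in\mathcal G_{n,p}(\mathbb L)$ and $Q\in\mathcal G_{n,q}(\mathbb L)$. Put
$$d_c^2(P,Q)=\sum_{i=1}^p\sin^2\theta_i,\qquad \Delta(P,Q)=\prod_{i=1}^p\cos^\beta\theta_i .$$
Let $\mu$ be the invariant probability measure on $\mathcal G_{n,q}(\mathbb L)$. We use chordal balls and Fubini–Study balls,
$$B_P(\delta)=\{Q:d_c(P,Q)\le\delta\},\qquad A_P(\alpha)=\{Q:\Delta(P,Q)\ge1-\alpha\},$$
and write $v(\alpha)=\mu(A_P(\alpha))$.

For $0<\delta<1$, let $\alpha_\delta=1-(1-\delta^2)^{\beta/2}$. The inequalities $1-\sum x_i\le\prod(1-x_i)\le e^{-\sum x_i}$ on $[0,1]^p$ give
$$B_P(\delta)\subset A_P(\alpha_\delta)\subset B_P\Big(\sqrt{-\ln(1-\delta^2)}\Big).\tag{3}$$
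By (1), $v(\alpha_\delta)=c\,\delta^t(1+O(\delta^2))$.

### B. Quantization and Plane Matching

A code is a finite set $\mathcal C\subset\mathcal G_{n,p}(\mathbb L)$. For $Q$ distributed according to $\mu$, its distortion is
$$D(\mathcal C)=\mathrm E\min_{P\in\mathcal C}d_c^2(P,Q)=\int_0^p\Big[1-\mu\Big(\bigcup_{P\in\mathcal C}B_P(\sqrt x)\Big)\Big]dx.\tag{4}$$
The distortion rate function $D^*(K)$ is the infimum of $D(\mathcal C)$ over codes of size $K$. The rate distortion function $K^*(D)$ is the least size of a code with distortion at most $D$.

## III. Unions of Metric Balls in the Grassmann Manifold

The sphere bound results from inserting $\mu(\bigcup B_P)\le K\mu(B)$ into (4). When $q\ge2p$, any two balls meet, because some $q$-plane contains both centers. The following theorem quantifies the loss. Define
$$\tau_q(a)=p\binom qp\int_0^a x^{p-1}(1-x)^{q-p}\,dx,\qquad \rho=\binom{q-p}{p}\Big/\binom qp .$$
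The number $\rho$ is the probability that two random $p$-subsets of a $q$-set are disjoint. Hence $1-\rho\le p^2/q$.

**Theorem 1.** *Let $q\ge2p$ and $\beta(n-q)\ge2$. For $0<\alpha<1$ and $K\ge1$, put $\eta=\tau_q(\alpha)$ and $M=Kv(\alpha)/\eta$, and let*
$$\Psi_K(\alpha)=\begin{cases}(1-M\alpha)_+^{\,q},&p=1,\\[4pt] \Big(1-\dfrac{1-(1-\rho\eta)^M}{\rho}\Big)_+,&p\ge2.\end{cases}$$
*Then for all $P_1,\dots,P_K\in\mathcal G_{n,p}(\mathbb L)$,*
$$\mu\Big(\bigcup_{i=1}^KA_{P_i}(\alpha)\Big)\le1-\Psi_K(\alpha).$$
*In particular, $K$ chordal balls of radius $\delta<1$ leave uncovered a volume of at least $\Psi_K(\alpha_\delta)$.*

*Proof.* See Appendix A. ∎

The idea is as follows. Conditioning on most of $Q^\perp$ leaves a uniform point on a projective space or a quadric of complex dimension $q$. The balls become tubes around linear sections of codimension $p$. Polynomials that vanish to high order on all these sections concentrate on the uncovered set. The proportion of such polynomials is therefore a lower bound on the uncovered volume.

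**Example 1.** Let $\mathbb L=\mathbb C$, $p=1$ and $q=n-1$. Then $M=K$, and the uncovered volume is at least $(1-K\delta^2)_+^{n-1}$. Equality holds for $K\le n$ orthogonal lines. Positivity for $K\delta^2<1$ recovers the equal-width case of Ball's theorem [12].

**Example 2.** Let the dimensions be fixed, with $\delta\to0$ and $K\mu(B(\delta))\to\lambda$. Then $\eta\to0$ and $M\eta\to\lambda$. If $p=1$, also $\eta/\alpha_\delta\to q$. Thus $\Psi_K(\alpha_\delta)$ tends to
$$\Psi(\lambda)=\begin{cases}(1-\lambda/q)_+^{\,q},&p=1,\\[2pt] \big(1-(1-e^{-\rho\lambda})/\rho\big)_+,&p\ge2.\end{cases}\tag{5}$$
Disjoint balls would leave $1-\lambda$ uncovered, and random balls leave $e^{-\lambda}$. The function $\Psi$ exceeds $1-\lambda$ on $(0,1]$ and tends to $e^{-\lambda}$ as $p^2/q\to0$.

## IV. Quantization Bounds

The hypotheses $q\ge2p$ and $\beta(n-q)\ge2$ remain in force in Subsections A and B. They imply $s\le1$.

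### A. Sphere Covering Bounds

**Corollary 1.** *Suppose that $K$ chordal balls of radius $\delta$ cover $\mathcal G_{n,q}(\mathbb L)$. As $\delta\to0$,*
$$K\mu(B(\delta))\ge\begin{cases}q-o(1),&p=1,\\ \rho^{-1}\ln\frac1{1-\rho}-o(1),&p\ge2.\end{cases}$$

*Proof.* A covering forces $\Psi_K(\alpha_\delta)=0$. The two constants are the first zeros of (5). ∎

The volume of a single ball gives only $K\mu(B(\delta))\ge1$.

### B. The Rate Distortion Tradeoff

**Theorem 2.** *For every $K\ge1$,*
$$D^*(K)\ge\int_0^1\Psi_K(\alpha_{\sqrt x})\,dx .$$
*Consequently $\liminf_{K\to\infty}(cK)^sD^*(K)\ge Z$, where*
$$Z=\begin{cases}\Gamma(1+s)\,\dfrac{q^s\,\Gamma(q+1)}{\Gamma(q+1+s)},&p=1,\\[10pt] \rho^{-1-s}\displaystyle\int_0^{-\ln(1-\rho)}y^se^{-y}\,dy,&p\ge2.\end{cases}\tag{6}$$
*In every case $Z>1/(1+s)$.*

The second expression in (6) tends to the left side of (2) as $\rho\to0$, and to the right side as $\rho\to1$. The table gives some values.

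| $\mathbb L$ | $(n,p,q)$ | lower bound in (2) | $Z$ | upper bound in (2) |
|---|---|---|---|---|
| $\mathbb C$ | $(4,1,2)$ | 0.667 | 0.754 | 0.886 |
| $\mathbb C$ | $(4,1,3)$ | 0.500 | 0.750 | 1.000 |
| $\mathbb C$ | $(8,1,4)$ | 0.800 | 0.874 | 0.906 |
| $\mathbb C$ | $(16,2,15)$ | 0.667 | 0.779 | 0.886 |
| $\mathbb R$ | $(10,1,8)$ | 0.500 | 0.889 | 1.000 |

The result is simplest in terms of code size. Let $K_{\rm rand}(D)=\Gamma(1+s)^{1/s}/(cD^{1/s})$, the asymptotic size of a random code with distortion $D$.

**Corollary 2.** *Let $\kappa=q/(q+1)$ for $p=1$, and $\kappa=\rho^{-2}\big(\rho+(1-\rho)\ln(1-\rho)\big)$ for $p\ge2$. Then*
$$\kappa\le\liminf_{D\to0}\frac{K^*(D)}{K_{\rm rand}(D)}\le\limsup_{D\to0}\frac{K^*(D)}{K_{\rm rand}(D)}\le1 .$$
*As $p^2/q\to0$, we have $1-\kappa=O\big(\frac{p^2}q\ln\frac q{p^2}\big)$, uniformly in $n$ and in the field.*

Theorem 2 and Corollary 2 are proved in Appendix B. The bounds (2) merge only as $t\to\infty$, and then only in distortion. Corollary 2 shows that, as $p^2/q\to0$, random codes are optimal to within $o(1)$ bits in total, even when $t$ stays fixed.

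### C. Sharpness and the Excluded Cases

**Case 1: complex hyperplanes matched by lines.** Here $t=2$ and $c=n-1$, and the two sides of (2) differ by a factor of $2$. The new bound is close to the truth.

**Theorem 3.** *Let $\mathbb L=\mathbb C$, $p=1$ and $q=n-1\ge2$. Then*
$$1\le\liminf_{K\to\infty}nKD^*(K)\le\limsup_{K\to\infty}nKD^*(K)\le\min\Big\{\frac{5\pi}{9\sqrt3},\ 1+\frac{0.021}{n}+O(n^{-2})\Big\}.$$

*Proof.* See Appendix C. ∎

Numerically $5\pi/(9\sqrt3)<1.0077$, while random codes give $n/(n-1)$. So random codes are suboptimal here, and $q/(q+1)$ in Corollary 2 cannot be replaced by $1-0.97/q$ for large $q$.

**Case 2: real hyperplanes.** The hypothesis $\beta(n-q)\ge2$ cannot be dropped. Let $\mathbb L=\mathbb R$, $p=1$ and $q=n-1$, so that $s=2$. Take $K$ equally spaced lines in a fixed $2$-plane, the configuration studied by Kunisky [15]. Its distortion is
$$\frac1n\Big(1-\frac K\pi\sin\frac\pi K\Big)\sim\frac{\pi^2}{6nK^2}.$$
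Since $c^2\sim2n/\pi$, its normalized distortion tends to $\pi/3$ as $n\to\infty$. Formula (6) would tend to $2$.

**Case 3: $q<2p$.** Small balls with generic centers are disjoint, and the argument gives nothing beyond the sphere bound.

## V. An Application to MIMO Systems with Finite Rate Feedback

Consider a Rayleigh fading downlink with $L_T$ transmit antennas and a user with $L_R$ receive antennas, where $2\le L_R<L_T$. In quantization-based antenna combining [16], the user reports the codebook line closest to the row space of its channel matrix. The quantization error governs the residual interference. This is the problem above with $\mathbb L=\mathbb C$ and $(n,p,q)=(L_T,1,L_R)$.

The analysis in [16] uses random codebooks. By Corollary 2, at high resolution no codebook achieves the same mean error with a saving of more than
$$\log_2(1+1/L_R)\ \text{bits},$$
whatever $L_T$ is. For $(L_T,L_R)=(4,3)$, the bounds (2) allow any saving from $0$ to $1$ bit. Theorem 3 places the best saving between $0.40$ and $0.42$ bits. For $(8,4)$, Theorem 2 lowers the largest possible saving from about $0.72$ to about $0.21$ bits.

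## VI. Conclusion

When $q\ge2p$, metric balls in the Grassmann manifold must overlap by an explicit amount. This improves the sphere bound for distortion and for covering in every such dimension, apart from real hyperplane sources. It also identifies the random coding constant as the limiting answer when $p^2/q\to0$. We have not determined the exact constant in any of these fixed dimensions. The range $q<2p$, and real hyperplanes with $p\ge2$, are not reached by this method.

## Appendix

### A. Proof of Theorem 1

Put $\nu=2/\beta$, so that the hypothesis on $n$ reads $n\ge q+\nu$. We first treat $n=q+\nu$ with unequal radii, and then reduce to that case.

For subspaces $P$ and $E$, let $\operatorname{Gr}(P,E)$ be the Gram determinant of an orthonormal basis of $P$ followed by one of $E$. Taking Schur complements shows two things. First, $\operatorname{Gr}(P,E)$ is the Gram determinant of the projections onto $P^\perp$ of the basis of $E$. Second,
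$$\Delta(P,Q)=\operatorname{Gr}(P,Q^\perp)^{\beta/2}.$$
Suppose that $E=E'\oplus E''$ is an orthogonal sum and $P\cap E'=0$. Let $P'$ be the projection of $P$ onto $E'^\perp$. Gram–Schmidt in the order $E',P,E''$ gives
$$\operatorname{Gr}(P,E)=\operatorname{Gr}(P,E')\operatorname{Gr}(P',E'').\tag{7}$$

#### 1) The model of index $q$

In this part and the next we assume only $1\le p\le q$. Let $F$ be a Euclidean space over $\mathbb L$ of dimension $q+\nu$. Define
$$Y=F\setminus\{0\}\quad(\mathbb L=\mathbb C),\qquad Y=\{z\in F\otimes\mathbb C:\ z\ne0,\ z\cdot z=0\}\quad(\mathbb L=\mathbb R),$$
where the dot is the complex bilinear product. In both cases $Y$ is a connected complex manifold. The connected group $G=U(F)$ or $SO(F)$ acts transitively on the unit vectors of $Y$ and on the $p$-planes of $F$. Below, $z$ is a uniform unit vector of $Y$.

The vector $z$ determines a uniform $\nu$-plane $E_z\subset F$. In the complex case it is $\mathbb Cz$. In the real case it has the orthonormal basis $\sqrt2\operatorname{Re}z,\sqrt2\operatorname{Im}z$. For a $p$-plane $P\subset F$, put
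$$h_P(z)=1-\operatorname{Gr}(P,E_z)^{\beta/2}.$$
Then
$$\Pr\{h_P(z)\le a\}=\tau_q(a).\tag{8}$$
Indeed, in the complex case $h_P$ is the squared length of the projection of $z$ onto $P$, which has the law $\mathrm{Beta}(p,q+1-p)$. In the real case, (7) writes $\operatorname{Gr}(P,E_z)$ as a product of independent $\mathrm{Beta}(\frac{q+2-p}2,\frac p2)$ and $\mathrm{Beta}(\frac{q+1-p}2,\frac p2)$ variables. By the duplication formula, its square root has the moments of $\mathrm{Beta}(q+1-p,p)$. This is a classical fact about Wilks' statistic.

Let $H_k$ be the space of holomorphic functions on $Y$ that are homogeneous of degree $k$. On a projective space, or a smooth quadric of positive dimension, these are the restrictions of polynomials [17, Ex. III.5.5]. Hence
$$\dim H_k\sim\nu k^q/q!\qquad(k\to\infty).\tag{9}$$
Give $H_k$ the norm $\|f\|^2=\mathrm E|f(z)|^2$. For a subspace $W\subset H_k$ with orthonormal basis $(f_j)$, put
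$$b_W(z)=\sum_j|f_j(z)|^2=\max_{f\in W,\ \|f\|=1}|f(z)|^2 .$$
Then $\mathrm E\,b_W=\dim W$. By transitivity, $b_{H_k}\equiv\dim H_k$. Therefore
$$|f(y)|^2\le\dim H_k\cdot|y|^{2k}\qquad(y\in Y,\ \|f\|=1).\tag{10}$$

Let $Y_P=\{y\in Y:y\perp P\}$. For $p<q$, this is the model of index $q-p$ built on $P^\perp$. For $0\le a<1$, let $V_k(P,a)$ consist of the $f\in H_k$ that vanish to order at least $ak$ at every point of $Y_P$. Given $P_1,\dots,P_K$ and $a_1,\dots,a_K\in[0,1)$, put
$$N_k=\dim\bigcap_{i=1}^KV_k(P_i,a_i).$$

#### 2) The polynomials concentrate on the uncovered set

**Lemma 1.** $\displaystyle\limsup_{k\to\infty}\frac{N_k}{\dim H_k}\le\Pr\{h_{P_i}(z)\ge a_i\text{ for all }i\}.$

*Proof.* Fix $P$, $a$ and a unit vector $z\in Y$ with $h_P(z)<a$. Write $z=u+w$, where $u$ is the projection onto $P$, complexified in the real case. We split $w=w_0+w_2$ as follows.

In the complex case, take $w_0=w$ and $w_2=0$.

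In the real case, choose orthonormal $e_1,e_2\in P^\perp$ whose span contains $\operatorname{Re}w$ and $\operatorname{Im}w$. The vectors $(e_1\pm ie_2)/\sqrt2$ are orthonormal and isotropic. Let $w_0,w_2$ be the components of $w$ along them, labeled so that $|w_0|\ge|w_2|$. If $\sqrt2\,w=(x_1+iy_1)e_1+(x_2+iy_2)e_2$, direct computation gives
$$|w_0|^2-|w_2|^2=|x_1y_2-x_2y_1|=\operatorname{Gr}(P,E_z)^{1/2}.$$

In both cases, then,
$$|w_0|^2+|u|^2+|w_2|^2=1,\qquad |u|^2+2|w_2|^2=h_P(z),$$
and $w_0\ne0$ because $h_P(z)<1$. Consider the curve
$$\gamma(\zeta)=w_0+\zeta u+\zeta^2w_2,\qquad\zeta\in\mathbb C.$$
It lies in $Y$, since in the real case $\gamma\cdot\gamma=\zeta^2\,z\cdot z=0$. Moreover $\gamma(0)\in Y_P$ and $\gamma(1)=z$.

Let $f\in V_k(P,a)$ with $\|f\|=1$. Then $f\circ\gamma$ vanishes to order at least $ak$ at $0$. The maximum principle on $|\zeta|\le R$, for $R>1$, together with (10) gives
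$$\frac{|f(z)|^2}{\dim H_k}\le\Big[R^{-2a}\big(|w_0|^2+R^2|u|^2+R^4|w_2|^2\big)\Big]^k.$$
The bracket equals $1$ at $R=1$, where its derivative is $2(h_P(z)-a)<0$. So it is less than $1$ for some $R>1$ that depends on neither $f$ nor $k$.

Now let $W=\bigcap_iV_k(P_i,a_i)$. The function $b_W/\dim H_k$ is at most $1$, and it tends to $0$ wherever some $h_{P_i}(z)<a_i$. Its mean is $N_k/\dim H_k$. The reverse Fatou lemma completes the proof. ∎

#### 3) There are many such polynomials

**Lemma 2.** *If $p=1$, then*
$$\liminf_{k\to\infty}\frac{N_k}{\dim H_k}\ge\Big(1-\sum_ia_i\Big)_+^q .$$
*If $q\ge2p$, then*
$$\liminf_{k\to\infty}\frac{N_k}{\dim H_k}\ge1-\sum_{j=1}^K\tau_q(a_j)\prod_{i<j}\big(1-\tau_{q-p}(a_i)\big).$$

*Proof.* For $p=1$, let $\ell_i$ be the linear form that defines $Y_{P_i}$. Multiplication by $\prod_i\ell_i^{\lceil a_ik\rceil}$ maps $H_{k-\sum_i\lceil a_ik\rceil}$ injectively into the intersection. Now use (9). The second assertion takes three steps.

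*Step 1: random planes give the smallest dimension.* Write $P_i=g_iP_0$ with $g_i\in G$. Let $\Pi_i$ be the orthogonal projection onto $V_k(P_0,a_i)^\perp$. Then $N_k$ is the nullity of $\sum_ig_i\Pi_ig_i^{-1}$. This matrix is real analytic on the connected manifold $G^K$, so its nullity equals its minimum almost everywhere. It therefore suffices to prove the bound for $\mathrm EN_k$, where the $P_i$ are independent and uniform.

*Step 2: the conditions imposed by one plane.* Fix $j$ and put $W=\bigcap_{i<j}V_k(P_i,a_i)$. Almost surely $P_i\cap P_j=0$ for all $i<j$. Given $P_j$, the projections $P_i'$ of the $P_i$ onto $P_j^\perp$ are independent uniform $p$-planes. Also
$$Y_{P_i}\cap Y_{P_j}=\{y\in Y_{P_j}:y\perp P_i'\}.$$
Let $H'_k$ and $V'_k$ denote the spaces attached to the model $Y_{P_j}$, whose index is $q-p\ge p$. Put
$$N'_k=\dim\bigcap_{i<j}V'_k(P_i',a_i).$$

Let $x_1,\dots,x_p$ be the linear forms given by a basis of $P_j$. They have independent differentials on $Y$ along $Y_{P_j}$. The $2p$ forms given by bases of $P_i$ and $P_j$ likewise have independent differentials along $Y_{P_i}\cap Y_{P_j}$. In the real case this is because the tangent space of $Y$ at $y$ is the kernel of $y'\mapsto y\cdot y'$, and $y$ is not in the complexified span of planes to which it is orthogonal.

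Let $W_l$ consist of the $f\in W$ that vanish to order at least $l$ along $Y_{P_j}$. Such an $f$ has a leading term
$$\sum_{|\mathbf m|=l}x^{\mathbf m}f_{\mathbf m}.$$
The coefficients $f_{\mathbf m}$ are uniquely determined holomorphic functions on $Y_{P_j}$, homogeneous of degree $k-l$. They all vanish exactly when $f\in W_{l+1}$.

Near a point of $Y_{P_i}\cap Y_{P_j}$, take local coordinates that include the $2p$ forms. Every monomial in the Taylor series of $f$ has degree at least $a_ik$ in the forms belonging to $P_i$. The same is then true of each $f_{\mathbf m}$, so $f_{\mathbf m}\in V'_{k-l}(P_i',a_i)$. There are $\binom{l+p-1}{p-1}$ indices $\mathbf m$. Summing the resulting bounds on $\dim(W_l/W_{l+1})$ gives
$$\dim W-\dim\big(W\cap V_k(P_j,a_j)\big)\le\sum_{0\le l<a_jk}\binom{l+p-1}{p-1}N'_{k-l}.\tag{11}$$

*Step 3: random coding on the section.* Apply Lemma 1 to the model $Y_{P_j}$ and average over the $P_i'$. For fixed $z$, the variables $h_{P_i'}(z)$ are independent, with distribution function $\tau_{q-p}$ by (8). The reverse Fatou lemma gives
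$$\limsup_{k\to\infty}\frac{\mathrm EN'_k}{\dim H'_k}\le\prod_{i<j}\big(1-\tau_{q-p}(a_i)\big).$$
In (11) we have $k-l\ge(1-a_j)k\to\infty$. By (9) and convergence of Riemann sums,
$$\sum_{0\le l<a_jk}\binom{l+p-1}{p-1}\frac{\dim H'_{k-l}}{\dim H_k}\longrightarrow\frac{q!}{(p-1)!\,(q-p)!}\int_0^{a_j}x^{p-1}(1-x)^{q-p}\,dx=\tau_q(a_j).$$
Take expectations in (11), divide by $\dim H_k$, and sum over $j$. ∎

The ratio of the densities of $\tau_{q-p}$ and $\tau_q$ is $\rho(1-x)^{-p}\ge\rho$. Hence $\tau_{q-p}\ge\rho\,\tau_q$. Put $\lambda_i=\tau_q(a_i)$ and use the identity
$$\sum_j\rho\lambda_j\prod_{i<j}(1-\rho\lambda_i)=1-\prod_i(1-\rho\lambda_i).$$
Since each $h_{P_i}$ has a continuous law, Lemmas 1 and 2 yield
$$\Pr\{h_{P_i}(z)>a_i\text{ for all }i\}\ge\begin{cases}\big(1-\sum_ia_i\big)_+^q,&p=1,\\[3pt] 1-\rho^{-1}\big(1-\prod_i(1-\rho\lambda_i)\big),&q\ge2p.\end{cases}\tag{12}$$

#### 4) Reduction of general $n$ to the model

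Generate $Q^\perp$ as $E'\oplus E''$. Here $E'$ is a uniform plane of dimension $n-q-\nu\ge0$. Given $E'$, the plane $E''=E_z$ is a uniform $\nu$-plane in $F=E'^\perp$, and $\dim F=q+\nu$.

Almost surely $P_i\cap E'=0$ for all $i$. Let $P_i'$ now denote the projection of $P_i$ onto $F$, and put
$$\Delta_i=\operatorname{Gr}(P_i,E')^{\beta/2}\in(0,1].$$
By (7), $\Delta(P_i,Q)=\Delta_i\,(1-h_{P_i'}(z))$. Conditionally on $E'$, and up to a null set, it follows that
$$Q\in A_{P_i}(\alpha)\iff h_{P_i'}(z)\le a_i,\qquad a_i:=\Big(1-\frac{1-\alpha}{\Delta_i}\Big)_+\in[0,\alpha].$$
By (8), the numbers $\lambda_i=\tau_q(a_i)$ lie in $[0,\eta]$ and have mean $v(\alpha)$. So $X=\sum_i\lambda_i/\eta$ has mean $M$.

If $p=1$, then $\tau_q$ is concave, so $a_i\le\alpha\lambda_i/\eta$. By (12), the conditional uncovered probability is at least $(1-\alpha X)_+^q$.

If $p\ge2$, concavity of the logarithm gives $1-\rho\lambda_i\ge(1-\rho\eta)^{\lambda_i/\eta}$. By (12), the conditional uncovered probability is at least $1-\rho^{-1}\big(1-(1-\rho\eta)^X\big)$.

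Both bounds are convex in $X$, so Jensen's inequality proves the theorem. The chordal statement follows from (3). ∎

### B. Proof of Theorem 2 and Corollary 2

The first inequality of Theorem 2 follows from (4) and Theorem 1. Substitute $x=u(cK)^{-s}$ in the integral. For fixed $u>0$, equation (1) gives $K\mu(B(\sqrt x))\to u^{1/s}$. Example 2 and Fatou's lemma give
$$\liminf_{K\to\infty}(cK)^sD^*(K)\ge\int_0^\infty\Psi(u^{1/s})\,du=\mathrm E\,\xi^s,$$
where $\xi$ is a random variable with $\Pr\{\xi>\lambda\}=\Psi(\lambda)$.

For $p=1$, the variable $\xi/q$ has the law $\mathrm{Beta}(1,q)$. For $p\ge2$, the variable $\xi$ has density $e^{-\rho\lambda}$ on $[0,-\rho^{-1}\ln(1-\rho)]$. These give $\mathrm E\xi^s=Z$ and $\mathrm E\xi=\kappa$. Since $\Psi(\lambda)>1-\lambda$ on $(0,1]$, we have $Z>1/(1+s)$. This proves Theorem 2.

The upper bound in Corollary 2 is the inverse form of (2). Inverting Theorem 2 shows that the lower limit is at least $(Z/\Gamma(1+s))^{1/s}$. It remains to prove that
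$$Z\ge\kappa^s\,\Gamma(1+s).$$

Let $T$ be a standard exponential variable. Then $\xi$ has the law of $g(T)$, where
$$g(y)=q(1-e^{-y/q})\quad(p=1),\qquad g(y)=-\rho^{-1}\ln(1-\rho+\rho e^{-y})\quad(p\ge2).$$
In both cases $g$ is increasing, concave and bounded, with $g(0)=0$ and $g'(0)=1$. Hence there is $y_0>0$ such that
$$\kappa y\le g(y)\le\kappa y_0\quad(y\le y_0),\qquad \kappa y_0\le g(y)\le\kappa y\quad(y\ge y_0).$$
Because $s\le1$, in either range
$$g(y)^s-(\kappa y)^s\ge s(\kappa y_0)^{s-1}\big(g(y)-\kappa y\big).$$
At $y=T$ the right side has mean zero, which proves the claim.

Finally, for $p\ge2$ we have $1-\kappa\le\rho^{-2}(1-\rho)\ln\frac1{1-\rho}$ and $1-\rho\le p^2/q$. Together with the case $p=1$, this gives the stated rate. ∎

### C. Proof of Theorem 3

The lower bound is Theorem 2, with $c=n-1$ and $Z=(n-1)/n$.

For the upper bound, let $e_1,\dots,e_K$ be unit vectors spanning the codewords, and let $\mathbf g$ be a standard complex Gaussian vector. Taking $Q=\mathbf g^\perp$ gives
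$$nD(\mathcal C)=\mathrm E\min_i|e_i^\dagger\mathbf g|^2 .$$

Let $\sigma$ be $\pi$ times the squared distance from a uniform point to the hexagonal lattice of unit density. Then $\mathrm E\sigma=5\pi/(18\sqrt3)$. The function
$$\phi(u)=\Pr\{\sigma>u\}-(1-u)_+$$
is nonnegative and has integral $\mathrm E\sigma-\frac12$. It vanishes outside $[u_0,u_1]$, where $u_0=\pi/\sqrt{12}$ and $u_1=2\pi/\sqrt{27}$ are the packing and covering densities of the lattice.

The manifold $\mathcal G_{2,1}(\mathbb C)$ is a round sphere on which $\mu(B(\delta))=\delta^2$. Divide it into small, nearly flat patches, and lay a hexagonal lattice of the same density on each. Letting the patches shrink slowly gives $N$-point codes for which $N\min d_c^2$ is uniformly bounded and converges in law to $\sigma$.

For $1\le b\le n/2$, place such a code with $N=\lfloor K/b\rfloor$ in each of $b$ mutually orthogonal $2$-planes of $\mathbb C^n$. The projections of $\mathbf g$ onto these planes are independent. Their squared lengths $R_j$ have density $ye^{-y}$ and are independent of their directions. Dominated convergence gives
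$$\limsup_{K\to\infty}nKD^*(K)\le b\,\mathrm E\min_{j\le b}R_j\sigma_j=b\int_0^\infty S(\lambda)^b\,d\lambda,$$
where the $\sigma_j$ are independent copies of $\sigma$ and
$$S(\lambda)=\Pr\{R_1\sigma_1>\lambda\}=e^{-\lambda}+\lambda^2\int_{u_0}^{u_1}\phi(u)\,u^{-3}e^{-\lambda/u}\,du .$$

For $b=1$ the bound is $2\,\mathrm E\sigma=5\pi/(9\sqrt3)$.

For large $b$, note that $S$ is decreasing and decays exponentially. Near $0$ it satisfies $S(\lambda)=e^{-\lambda}(1+\epsilon\lambda^2+O(\lambda^3))$, where
$$\epsilon=\int\phi(u)\,u^{-3}\,du\le u_0^{-3}\big(\mathrm E\sigma-\tfrac12\big)<0.0052 .$$
Laplace's method gives $b\int S^b=1+2\epsilon/b+O(b^{-2})$. Take $b=\lfloor n/2\rfloor$. ∎
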